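\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cJ}{\mathcal{J}}
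\newcommand{\cE}{\mathcal{E}}
\newcommand{\setmp}{\{-1,+1\}}
\newcommand{\intmp}{[-1,+1]}
\newcommand{\sseq}{\subseteq}

\begin{document}

\title{Balancing all partial sums at the sharp Euclidean radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any vectors $v_1,\dotsc,v_n$ in the Euclidean unit ball of $\RR^d$ have a signed sum of norm at most $\sqrt d$, and this radius is optimal.
We show that one choice of signs keeps \emph{every} partial sum within $\sqrt d+O(d^{3/7}\log n)$ of the origin.
Thus the Euclidean signed series problem has the asymptotically exact answer $(1+o(1))\sqrt d$ whenever $d\leq n\leq\exp(o(d^{1/14}))$.
It was previously known up to a constant factor.

In the same range, every zero-sum family in the unit ball can be ordered so that its partial sums have norm at most $(1/\sqrt3+o(1))\sqrt d$, against the classical lower bound $\sqrt d/2$.
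The proof runs a whole family of rounding procedures at once and selects one of them by a fixed point theorem.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Let $v_1,\dotsc,v_n\in\RR^d$ be vectors of length at most 1.
The vector balancing problem asks how short the sum $\eta_1v_1+\dotsb+\eta_nv_n$ can be made by a choice of signs $\eta_i\in\setmp$.
Its answer in Euclidean space is classical.
We state it in the form used by Beck \cite{Beck} in his work on the reverse Littlewood--Offord problem.

\begin{theorem}[Beck]
\label{thm:beck}
If $v_1,\dotsc,v_n\in\RR^d$ have norm at most $1$ and $\lambda_1,\dotsc,\lambda_n\in\intmp$, then some signs $\eta_1,\dotsc,\eta_n\in\setmp$ satisfy
\[
\norm[\Big]{\sum_{i=1}^n(\eta_i-\lambda_i)v_i}\leq\sqrt d.
\]
\end{theorem}

Here and below, $\norm{\cdot}$ is the Euclidean norm of a vector or the operator norm of a matrix.
An orthonormal basis shows that the radius $\sqrt d$ is optimal.
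For unit vectors and $\lambda_i=0$, even its dependence on $n$ is now understood.
Hollom and Sorkin \cite{HS} showed that the radius can be lowered when $n$ and $d$ have opposite parity, and Zhao and Li \cite{ZL} lowered it to $\sqrt{d-1}$, answering a question of Hollom, Portier and Souza \cite{HPS}.

Much less precise information is available for the \emph{signed series} (or \emph{prefix discrepancy}) problem, where the same signs must control all $n$ partial sums.
We prove that in high dimension these extra constraints cost asymptotically nothing, even when $n$ is exponential in a small power of $d$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $n\geq2$, let $v_1,\dotsc,v_n\in\RR^d$ have norm at most $1$, and let $\lambda_1,\dotsc,\lambda_n\in\intmp$.
Then there are signs $\eta_1,\dotsc,\eta_n\in\setmp$ such that
\[
\max_{1\leq t\leq n}\norm[\Big]{\sum_{i=1}^t(\eta_i-\lambda_i)v_i}\leq\sqrt d+Cd^{3/7}\log n.
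\]
\end{theorem}

In particular the bound is $(1+o(1))\sqrt d$ when $\log n=o(d^{1/14})$, and this is asymptotically optimal as soon as $n\geq d$.
Some error term is needed: Lund and Magazinov \cite{LM} showed that the optimal radius for signed series in the plane is $\sqrt3$, rather than $\sqrt2$.
We have not tried to optimise the exponent $3/7$.

We now recall the history of the problem.
B\'ar\'any and Grinberg \cite{BG} proved in 1981 that signed partial sums can be kept within $2d-1$ in every $d$-dimensional normed space.
For the Euclidean norm, Banaszczyk \cite{Ban} obtained the bound $O(\sqrt d+\sqrt{\log n})$, and algorithmic bounds were given by Bansal and Garg \cite{BaG} and by Dutta, Jha and Jiang \cite{DJJ}.
A recent preprint of OpenAI \cite{OAI} proves the bound $O(\sqrt d)$ for sequences of any length.
These results settle the order of magnitude.
To our knowledge, all earlier bounds exceed $\sqrt d$ by at least a constant factor, already when $n$ is a large multiple of $d$.
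Theorem~\ref{thm:main} removes this factor, although for very long sequences the bound of \cite{OAI} remains the stronger one.

Much of the interest in signed series comes from the Steinitz problem, which asks for an ordering of a zero-sum family with small partial sums; see \cite{AH} for its history.
Grinberg and Sevast'yanov \cite{GS} proved the bound $d$ in every norm, and Chobanyan \cite{Cho} showed that bounds for signed series transfer to this problem.
Our signed sums can be made almost orthogonal to prescribed vectors, and this gains a factor $\sqrt3$ in the transfer.

\begin{theorem}
\label{thm:steinitz}
There is an absolute constant $C$ such that, if $n\geq2$ and $v_1,\dotsc,v_n\in\RR^d$ have norm at most $1$ and sum to zero, then some permutation $\pi$ satisfies
\[
\max_{1\leq t\leq n}\norm[\Big]{\sum_{i=1}^tv_{\pi(i)}}\leq\sqrt{d/3}+Cd^{3/7}\log n.
\]
\end{theorem}

The $d+1$ vertices of a regular simplex need radius at least $\sqrt d/2$, so the leading term is within $16\%$ of optimal.
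Theorem~\ref{thm:main} also gives sharp bounds in other norms.

\begin{corollary}
\label{cor:norms}
Let $d\to\infty$ and $\log n=o(d^{1/14})$.
Any $n$ vectors in the unit ball of a $d$-dimensional normed space $X$ can be signed so that all partial sums have $X$-norm at most $(1+o(1))d$.
If $X=\ell_p^d$ with $1\leq p\leq2$, the bound is $(1+o(1))d^{1/p}$.
\end{corollary}

The standard basis of $\ell_p^d$ shows that both statements are asymptotically optimal.
Table~\ref{table} collects the Euclidean results.

\begin{table}[ht]
\begin{tabular}{l|c|c|c}
 & lower bound & previous upper bound & this paper\\
\hline
signed series & $\sqrt d$ & $O(\sqrt d)$ & $(1+o(1))\sqrt d$\\
Steinitz problem & $\sqrt d/2$ & $O(\sqrt d)$ & $(1/\sqrt3+o(1))\sqrt d$
\end{tabular}
\vspace{0.5em}
\caption{Worst-case radii when $n>d$ and $\log n=o(d^{1/14})$.}
\label{table}
\end{table}

\subsection{AI use and formal verification}

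This paper was produced by an AI system.
Its proofs have not been formally verified.

\subsection{Paper outline and notation}

Section~\ref{sec:deduction} deduces the results above from a single statement, Proposition~\ref{prop:main}.
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:walk} proves the proposition apart from one estimate, which is left to Section~\ref{sec:budget}.

We move a point $x$ through the cube $\intmp^n$ from $\lambda$ towards a vertex, fixing its coordinates roughly from left to right.
Let $y(t)$ be the quadratic variation of the $t$th partial sum along the way.
As in the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{BDGL}, the motion of an early coordinate is compensated by later ones.
For any probability measure $\mu$ on the times, this can be done so that $\int y\,d\mu$ is at most about $d$.
To see this, we compare with a compensation rule defined in hindsight by the projection method of Kaczmarz (Lemma~\ref{lem:responses}).
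Related contractions are central to \cite{ALS,OAI}.

The main difficulty is to pass from a weighted average of $y$ to its maximum without losing a constant factor.
We look for a measure $\mu$ which is concentrated where its own function $y$ is largest.
A fixed point theorem provides one if the walk depends continuously on $\mu$.
However, in a large continuous family of walks some member can get stuck.
We avoid this by parametrising $\mu$ by its quantiles.
At any moment the walk needs only a few of the quantiles ahead of it, and the fixed point equations for those behind it can already be imposed.
The walks still under consideration therefore form a set of small dimension, on which a generic choice of direction never vanishes.

Finally, exponential potentials show that the squared norm of the $t$th partial sum is not much larger than $y(t)$.
Moving orthogonally to the gradient of a potential is a standard device \cite{LRR}, and our potential is modelled on self-normalised martingale bounds \cite{APS}.

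We write $[n]=\{1,\dotsc,n\}$ and $\rho(a)=\min\{1,\max\{0,a\}\}$.
For $u\in\RR^n$ and real $s\in[0,n]$, let
\[
V_su=\sum_{j=1}^n\rho(s-j+1)\,u_jv_j,
\]
which interpolates the partial sums linearly.
For an interval $I=(s,s']$ we put $V_I=V_{s'}-V_s$, and $\abs{\cdot}$ denotes the length of a subset of $\RR$.
If $n=2^{L-1}$, the \emph{dyadic intervals} of $(0,n]$ are its subintervals $(k2^l,(k+1)2^l]$ with integers $k,l\geq0$.
Sums over $I$ always run over these intervals, and each $j\in[n]$ lies in exactly $L$ of them.
The positive semidefinite order is written $\preceq$.
Constants in $O(\cdot)$ are absolute unless we say otherwise.


\section{Signs, rearrangements and other norms}
\label{sec:deduction}

\begin{proposition}
\label{prop:main}
There is an absolute constant $\eps_0>0$ such that the following holds.
Suppose that $n=2^{L-1}\geq d$ and $\eps\coloneqq Ld^{-1/14}\leq\eps_0$.
Let $v_1,\dotsc,v_n\in\RR^d$ have norm at most $1$, let $\lambda\in\intmp^n$, and let $z_1,\dotsc,z_n\in\RR^d$ be arbitrary.
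Then there is $\eta\in\setmp^n$ such that, for every $t\in[n]$ and both choices of sign,
\[
\norm{V_t(\eta-\lambda)\pm z_t}^2\leq(1+O(\eps))\bigl(\norm{z_t}^2+d\bigr).
\]
\end{proposition}

In proving the two theorems we may assume that $d\leq n$, by passing to the span of the vectors.
We may also assume that $n=2^{L-1}$, by appending zero vectors.
Then $\eps\sqrt d=O(d^{3/7}\log n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps\leq\eps_0$, apply Proposition~\ref{prop:main} with $z_t=0$.
Otherwise $\sqrt d=O(d^{3/7}\log n)$, and known results suffice.
Indeed, by \cite{Ban} every subsequence has a signing with all partial sums of norm $O(\sqrt d+\sqrt{\log n})$.
Rounding $\lambda$ one binary digit at a time, as in Lov\'asz, Spencer and Vesztergombi \cite{LSV}, gives at most twice this bound for $\max_t\norm{V_t(\eta-\lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinitz}]
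We use Chobanyan's rearrangement \cite{Cho}.
Order the vectors so as to minimise $R=\max_t\norm{z_t}$, where $z_t=v_1+\dotsb+v_t$.
Given signs $\eta$, list the vectors with $\eta_i=+1$ in order, and then those with $\eta_i=-1$ in reverse order.
As the total is zero, each partial sum of the new list is $0$, $\frac12(V_t\eta+z_t)$ or $\frac12(V_t\eta-z_t)$ for some $t$.
Hence $2R\leq\max_{t,\pm}\norm{V_t\eta\pm z_t}$.

If $\eps$ is below a small absolute constant, Proposition~\ref{prop:main} gives $4R^2\leq(1+O(\eps))(R^2+d)$, so $R\leq(1+O(\eps))\sqrt{d/3}$.
Otherwise Theorem~\ref{thm:main} gives signs with $R\leq\max_t\norm{V_t\eta}=O(d^{3/7}\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
In suitable coordinates, $\norm v\leq\norm v_X\leq D\norm v$ for all $v$.
Here $D=\sqrt d$ in general, by John's theorem, and $D=d^{1/p-1/2}$ for $\ell_p^d$.
Now apply Theorem~\ref{thm:main}.
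\end{proof}


\section{Preliminary results}
\label{sec:prelim}

From now on we work in the setting of Proposition~\ref{prop:main}, with $\eps_0$ sufficiently small; in particular $d$ is large.
Let $M=\lceil d^{3/14}\rceil$, let $N$ be the least power of two with $N\geq(M+1)n^2$, and set
\[
m=(M+1)\log_2N,\qquad b=\lceil2(m+3)/\eps^2\rceil,\qquad K=d^{13/14},\qquad H=600b^2d.
\]
Since $n\geq d$, we have $\log_2N=O(L)$ and $b=O(d^{5/14}/L)$.
Consequently
\begin{equation}
\label{eq:parameters}
L^3\leq\eps^3M,\qquad 3\leq b\leq\eps\sqrt d,\qquad\sqrt{HL}=O(\eps K),\qquad KL=\eps d.
\end{equation}

Our first lemma lets us replace a time by any other time in the same interval.
For an interval $U\sseq(0,n]$ with real endpoints, define the quadratic form
\[
\osc_U(u)=4L\sum_I\rho\bigl(1-\abs{I\setminus U}\bigr)\norm{V_Iu}^2.
\]
Its coefficients are Lipschitz functions of the endpoints of $U$.

\begin{lemma}
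\label{lem:osc}
Let $u\in\RR^n$.
\begin{enumerate}
\item If $s$ and $s'$ lie in the closed interval with the same endpoints as $U$, then
\[
\norm{V_su}^2\leq(1+\eps)\bigl(\norm{V_{s'}u}^2+\eps^{-1}\osc_U(u)\bigr).
\]
\item If $U_1,\dotsc,U_k\sseq(s,n]$ are disjoint, then $\sum_j\osc_{U_j}(u)\leq4L\sum_{I\sseq(\floor s,n]}\norm{V_Iu}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The interval between $s$ and $s'$ splits into at most $2L$ dyadic intervals, each of coefficient 1, and pieces of at most two unit dyadic intervals.
A piece of length $a$ of a unit interval $I$ contributes $aV_Iu$, and $a^2\leq\abs{I\cap U}=1-\abs{I\setminus U}$.
By Cauchy--Schwarz, $\norm{V_su-V_{s'}u}^2\leq\osc_U(u)$, which gives (i).

For (ii), we have $\rho(1-\abs{I\setminus U})\leq\abs{I\cap U}/\abs I$ because $\abs I\geq1$.
So the coefficients of a given $I$ sum to at most 1.
They all vanish if $I\not\sseq(\floor s,n]$, since $I$ then contains a unit interval missing every $U_j$.
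\end{proof}

The next lemma is the source of the leading constant 1.
Let $P=(p_1,\dotsc,p_k)$ be a list of distinct indices from $[n]$, not necessarily increasing.
Say that an initial segment $F$ of $P$ is \emph{close to} $s\in[0,n]$ if $\rho(s-q+1)=\mathbf 1_F(q)$ for all but at most $2b$ of the indices $q\in P$.
We call the indices where equality fails \emph{exceptional}.

\begin{lemma}
\label{lem:responses}
There are vectors $u^p\in\RR^n$, for $p\in P$, such that $u^p_p=1$, $\norm{u^p}^2\leq2$, the vector $u^p$ is supported on $p$ and the later members of $P$, and the following hold.
\begin{enumerate}
\item If $F$ is close to $s$ and $A\succeq0$, then
\[
\sum_{p\in F}\inner{AV_su^p}{V_su^p}\leq\Bigl(\sqrt{(1+\eps)\tr A}+3b\sqrt{\norm A}\Bigr)^2.
\]
\item If $F$ is close to an integer $t$, then $\sum_{p\in F}\sum_{I\sseq(t,n]}\norm{V_Iu^p}^2\leq4L^2d/\eps$.
\end{enumerate}
\end{lemma}

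\begin{proof}
Form the orthogonal sum of one \emph{main} copy of $\RR^d$ and one copy for each dyadic interval $I$.
In this space, let
\[
w_q=(1+\eps)^{-1/2}\Bigl(v_q,\ \bigl(\sqrt{\eps/L}\,\mathbf 1_I(q)\,v_q\bigr)_I\Bigr),
\]
so that $\norm{w_q}\leq1$.
Put $\Pi_j=\Id-w_{p_j}w_{p_j}^T$.
For $p=p_i$, start with $u^p_p=1$ and $r^p_i=w_p$, and for $j>i$ define
\[
u^p_{p_j}=-\inner{w_{p_j}}{r^p_{j-1}},\qquad r^p_j=r^p_{j-1}+u^p_{p_j}w_{p_j}=\Pi_jr^p_{j-1}.
\]
All other coordinates of $u^p$ are zero.
As $\Pi_j^2\preceq\Pi_j$, we have $\norm{r^p_j}^2\leq\norm{r^p_{j-1}}^2-(u^p_{p_j})^2$, and so $\norm{u^p}^2\leq2$.
The matrices $G_j=\sum_{i\leq j}r^{p_i}_j(r^{p_i}_j)^T$ satisfy $G_j=\Pi_jG_{j-1}\Pi_j+\Id-\Pi_j$, so $G_j\preceq\Id$ by induction.
It follows that, for $q=p_j$,
\begin{equation}
\label{eq:column}
\sum_{p\in P}(u^p_q)^2=1+\inner{G_{j-1}w_q}{w_q}\leq2.
\end{equation}

Let $F=(p_1,\dotsc,p_j)$.
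For $p\in F$, the main component of $r^p_j$ is $(1+\eps)^{-1/2}\sum_{q\in F}u^p_qv_q$.
Hence $G_j\preceq\Id$ gives
\[
\sum_{p\in F}\norm[\Big]{A^{1/2}\sum_{q\in F}u^p_qv_q}^2\leq(1+\eps)\tr A.
\]
To replace the inner sum by $V_su^p$, we correct the exceptional indices one at a time.
By \eqref{eq:column}, each correction adds at most $\sqrt{2\norm A}$ to the square root of the left-hand side.
This proves (i).

For (ii), let $\cE_0$ be the sum of the main copy and the copies with $I\not\sseq(0,t]$.
Let $\cE$ be spanned by $\cE_0$ and the vectors $w_q$ with $q$ exceptional, and let $\Pi$ be the orthogonal projection onto $\cE$.
Every $q\in P\setminus F$ is exceptional or exceeds $t$, so has $w_q\in\cE$.
Thus the contractions $\Pi_{j+1},\dotsc,\Pi_k$ commute with $\Pi$, and for $p\in F$,
\[
\frac{\eps}{L(1+\eps)}\sum_{I\sseq(t,n]}\norm{V_Iu^p}^2\leq\norm{\Pi r^p_k}^2\leq\norm{\Pi r^p_j}^2.
\]
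The right-hand sides sum to $\tr(\Pi G_j\Pi)$.
This is at most the rank of $\Pi G_j\Pi$, and hence at most the dimension of the span of $\{\Pi w_p:p\in F\}$.

If $p\leq t$, the projection of $w_p$ onto $\cE_0$ involves only the main copy and the at most $L-1$ copies for which $I$ contains both $t$ and $t+1$.
Moreover $\dim\cE-\dim\cE_0\leq2b$, and at most $2b$ members of $F$ exceed $t$.
So the span has dimension at most $Ld+4b\leq2Ld$, and (ii) follows.
\end{proof}

We will need many good directions at each move, rather than one.
To obtain them, we measure the cost of moving a coordinate when a small random set of the other coordinates is withheld.

\begin{definition}
\label{def:price}
Let $Q$ be a positive definite quadratic form on $\RR^n$ and let $\kappa\in[0,1]^n$.
For $p\in[n]$ and $R\sseq[n]$, put
\[
\ell_p(R)=\min_{(a_j)}\biggl\{Q\Bigl(e_p+\sum_{j\in R\setminus\{p\}}\kappa_ja_je_j\Bigr)+\sum_{j\in R\setminus\{p\}}(1-\kappa_j)a_j^2\biggr\},
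\]
where $e_1,\dotsc,e_n$ is the standard basis.
The \emph{price} of $p$ is $\ell_p=\EE\,\ell_p(R)$, where $R$ contains each index independently with probability $1-\eps$.
\end{definition}

Note that $0<\ell_p(R)\leq Q(e_p)$, and that $\ell_p(R)$ does not depend on whether $p\in R$.
The expression being minimised has positive definite Hessian, so $\ell_p$ is a smooth function of $(Q,\kappa)$.

\begin{lemma}
\label{lem:directions}
Let $c_1,\dotsc,c_n\geq0$, and suppose that at least $b$ indices $p$ have $\kappa_p>0$ and $c_p\geq\ell_p$.
Then $Q(u)-(1+\eps)\sum_jc_ju_j^2$ is negative definite on some space of dimension at least $m+3$ consisting of vectors supported on $\{j:\kappa_j>0\}$.
\end{lemma}

\begin{proof}
Let $P$ be a set of $b$ such indices.
Then
\[
\EE\sum_{p\in P\setminus R}\Bigl(1+\eps-\frac{\ell_p(R)}{c_p}\Bigr)=\eps\sum_{p\in P}\Bigl(1+\eps-\frac{\ell_p}{c_p}\Bigr)\geq\eps^2b.
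\]
Fix $R$ for which the sum on the left is at least $\eps^2b$.
For $p\in P\setminus R$, let $f^p$ be the argument of $Q$ at the minimum defining $\ell_p(R)$.
It is supported on $\{j:\kappa_j>0\}$, and it agrees with $e_p$ on $P\setminus R$.
Thus $u=\sum_{p\in P\setminus R}a_pf^p/\sqrt{c_p}$ satisfies $\sum_jc_ju_j^2\geq\norm a^2$.

As a quadratic form in $a$, the difference $(1+\eps)\norm a^2-Q(u)$ has trace at least $\eps^2b$, and its eigenvalues are at most 2.
So at least $\eps^2b/2\geq m+3$ of them are positive.
The corresponding vectors $u$ span the required space.
\end{proof}

We finish with two standard tools.
Below, $\dim$ denotes Hausdorff dimension when applied to a compact set.

\begin{fact}
\label{fact:dimension}
Let $k\geq0$ be an integer and let $Z$ be a compact subset of a Euclidean space with $\dim Z\leq k$.
\begin{enumerate}
\item We have $\dim(Z\times[0,1])\leq k+1$.
\item If $k\geq1$ and $G\colon Z\to\RR$ is Lipschitz, then $\dim G^{-1}(\zeta)\leq k-1$ for almost every $\zeta$.
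\item If $Y(z)$ is an $n\times n$ matrix of rank at least $k+1$ which is Lipschitz in $z\in Z$, then some $h\in\RR^n$ has $Y(z)h\neq0$ for all $z\in Z$.
\end{enumerate}
\end{fact}

\begin{proof}
For (i) and (ii), see \cite[Theorems 8.10 and 7.7]{Mat}.
For (iii), choose $h$ uniformly from the unit ball.
The $(k+1)$st singular value of $Y$ is bounded below on $Z$.
So, on a given subset of $Z$ of diameter $r$, the probability that $Y(z)h$ vanishes somewhere is $O_Y(r^{k+1})$.
As $Z$ has zero $(k+1)$-dimensional Hausdorff measure, almost every $h$ works.
\end{proof}

\begin{fact}[Poincar\'e--Miranda; see \cite{Kul}]
\label{fact:miranda}
Let $G_1,\dotsc,G_k\colon[0,1]^k\to\RR$ be continuous.
If $G_j(\theta)\leq0$ whenever $\theta_j=0$ and $G_j(\theta)\geq0$ whenever $\theta_j=1$, then the $G_j$ have a common zero.
\end{fact}


\section{Bounds for all partial sums}
\label{sec:walk}

This section contains the proof of Proposition~\ref{prop:main}, assuming Lemma~\ref{lem:budget}.
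Steps 1 and 2 define a family of deterministic walks, Step 3 selects one of them, and Steps 4 to 6 analyse it.

\subsection*{Step 1. The parameters of the family}

We call the dyadic intervals $J=(J^-,J^+]$ of $(0,N]$ \emph{blocks}, to distinguish them from those of $(0,n]$.
The parameter $\theta$ has one coordinate $\theta_J\in[0,1]$ for each block of length at least 2.
It determines points $0=T_0\leq T_1\leq\dotsb\leq T_N=n$ recursively: if $k$ is the midpoint of $J$, then
\[
T_k=(1-\theta_J)T_{J^-}+\theta_JT_{J^+}.
\]
These points will be the approximate quantiles of the measure $\mu$.
Put $U_J=(T_{J^-},T_{J^+}]$.
Its endpoints depend only on the coordinates of $\theta$ at blocks strictly containing $J$.

The walk has $N$ \emph{phases}, each of $n$ \emph{rounds}.
In round $k$ of phase $i$, the \emph{front} is
\[
T=T_{i-1}+\tfrac kn(T_i-T_{i-1}).
\]
Thus the front travels from $0$ to $n$, advancing by at most 1 in each round.

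A block $J$ is \emph{far} in phase $i$ if $J^--i\geq M\abs J$, and \emph{near} otherwise.
A near block stays near in later phases, and all blocks containing it are near.
Let $\cJ_i$ be the set of maximal far blocks in phase $i$.
These partition the possibly empty interval $(i+M,N]$.

\subsection*{Step 2. The walk}

The walk uses constants $\Lambda,\delta,W,\tau,\Gamma$, which are fixed below and do not depend on $\theta$.
Each round consists of $\floor{W/\tau^2}+1$ \emph{moves}.
The state consists of
\begin{itemize}
\item a point $x\in\intmp^n$, initially $\lambda$;
\item a \emph{budget} $c_p\geq0$ for each $p\in[n]$;
\item a vector $S_t\in\RR^d$ and a $d\times d$ matrix $B_t$ for each $t\in[n]$;
\item a $d\times d$ matrix $\Sigma_s$ for each real $s\in[0,n]$.
\end{itemize}
Everything except $x$ starts at zero.
From the state and the front, define
\begin{gather*}
\sigma_p=1-x_p^2,\qquad\kappa_p=\rho(\sigma_p/\delta-1),\qquad\beta_s=\rho(s-T),\qquad y(s)=\tr\Sigma_s,\\
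A_t=\frac4{nH}\exp\Bigl(\frac{\tr B_t^2}H\Bigr)B_t,\qquad D_t=(K\,\Id+\Sigma_t)^{-1},\\
\psi_t^\pm=\frac12\inner{D_t(S_t\pm z_t)}{S_t\pm z_t}-\frac{\norm{z_t}^2+y(t)}{2K}.
\end{gather*}
In phase $i$, the cost of a move $u\in\RR^n$ is $Q(u)=Q_1(u)+Q_2(u)+Q_3(u)$, where
\begin{gather*}
Q_1(u)=\frac{\norm u^2}n,\qquad Q_2(u)=\sum_{J\in\cJ_i}\frac{\abs J}N\Bigl(\norm{V_{T_{J^-}}u}^2+\eps^{-1}\osc_{U_J}(u)\Bigr),\\
Q_3(u)=\sum_{t=1}^n\beta_t^2\inner{A_tV_tu}{V_tu}.
\end{gather*}
The first two terms will control the traces of the matrices $\Sigma_s$, and the third will control their operator norms.
A move has three parts.

\smallskip
(a) \emph{Raise the budgets.}
With the prices $\ell_p$ of Definition~\ref{def:price}, replace each $c_p$ by
\[
\max\bigl\{c_p,\ \rho(T-p+1)\,\ell_p,\ \Lambda\,\rho(3-\sigma_p/\delta)\bigr\}.
\]

(b) \emph{Choose a direction.}
Consider the linear forms
\[
g_1(u)=\sum_pc_px_pu_p,\qquad g_2(u)=\sum_{t,\pm}e^{\psi_t^\pm}\inner{D_t(S_t\pm z_t)}{\beta_tV_tu},
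\]
and the quadratic form
\[
\widetilde Q(u)=Q(u)-(1+\eps)\sum_pc_pu_p^2+\Gamma\bigl(g_1(u)^2+g_2(u)^2\bigr).
\]
Let $X$ be the symmetric matrix of the form $a\mapsto\widetilde Q(\operatorname{diag}(\kappa)a)$, let $X_-\succeq0$ be its negative part, and put $Y=\operatorname{diag}(\kappa)X_-$.
Set
\[
u=\frac{\tau\,Yh}{\max\{\norm{Yh},\nu\}}.
\]
The vector $h\in\RR^n$ and the number $\nu>0$ are chosen in Step 3.
They vary from move to move, but do not depend on $\theta$.

\smallskip
(c) \emph{Update.}
Write $r_s=\beta_sV_su$.
Simultaneously add $u$ to $x$, add $r_t$ to $S_t$, add $r_sr_s^T$ to $\Sigma_s$, and add $\rho(2d+1-y(t))\,r_tr_t^T$ to $B_t$.

\smallskip
Whatever $h$ and $\nu$ are, we have $\norm u\leq\tau$ and $\widetilde Q(u)\leq0$, since $\widetilde Q(Yh)=-\inner{X_-^3h}h$.

We now fix the constants.
We will have $\tau\leq1/n$, so $\norm{r_s}\leq1$.
As $B_t\preceq\Sigma_t$, and $B_t$ changes only while $y(t)<2d+1$, we always have $\tr B_t\leq3d$.
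Hence there is $\Lambda\geq n^3$, depending only on $n$ and $d$, with $Q(e_p)\leq\Lambda$ throughout.
With this choice, $c_p\leq\Lambda$ always.
Put
\[
\delta=\frac1{3n\Lambda},\qquad W=2n(n\Lambda+2).
\]
Take $\tau\leq\delta/2$ small enough, in terms of $n$, $d$ and the $z_t$, for the two Taylor expansions in Steps 4 and 5.
A coordinate moves only when $\sigma_p>\delta$, so $x$ stays in the cube.
Finally, $\widetilde Q(u)\leq0$ gives $\Gamma g_k(u)^2\leq2\Lambda\tau^2$, and the number of moves is already fixed.
So we may take $\Gamma$ large enough that
\begin{equation}
\label{eq:linear}
\sum_{\text{moves}}\abs{g_k(u)}\leq1\qquad(k=1,2).
\end{equation}

Define the \emph{total budget} $\Delta$ to be the sum, over all moves and all $p$, of $\sigma_p$ times the increase of $c_p$ in part (a).
Part (c) changes the nonnegative quantity $\sum_pc_p\sigma_p$ by $-2g_1(u)-\sum_pc_pu_p^2$.
Together with \eqref{eq:linear} and $\widetilde Q(u)\leq0$, this shows that
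\begin{equation}
\label{eq:spending}
\sum_pc_p\sigma_p\leq\Delta+2\ \text{ at all times},\qquad\sum_{\text{moves}}Q(u)\leq(1+\eps)(\Delta+2).
\end{equation}
Trivially $\Delta\leq n\Lambda$, and therefore
\begin{equation}
\label{eq:energy}
\sum_{\text{moves}}\norm u^2\leq W.
\end{equation}

Call $p$ \emph{settled} from the first move which begins with $\sigma_p\leq2\delta$.
A settled index has $c_p=\Lambda$ for the rest of the walk.
An index which is unsettled at a move has $\kappa_p=1$ in that move.

\subsection*{Step 3. Selecting a walk}

We claim that $\theta$ and the pairs $(h,\nu)$ can be chosen so that the following hold.
\begin{enumerate}[label=(\Alph*)]
\item At the end of every round, at most $b$ indices $p\leq T$ are unsettled.
\item There is a probability measure $\mu$ on $(0,n]$ such that $\mu(U_J)\leq(1+\eps)\abs J/N$ for every block $J$, and the final function $y$ satisfies $\max_sy(s)\leq\int y\,d\mu+1$.
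\end{enumerate}

Let $\Theta=2\log(8n^2W)$.
For a block $J$ of length at least 2 with midpoint $k$, define
\[
G_J(\theta)=\int_{T_{J^-}}^{T_k}e^{\Theta y(s)}\,ds-\int_{T_k}^{T_{J^+}}e^{\Theta y(s)}\,ds+\frac\eps N\theta_J,
\]
where $y$ is evaluated at the end of phase $J^+$.
Later moves have $\beta_s=0$ for $s\leq T_{J^+}$, so these values of $y$ are final.

Until the end of phase $i$, the walk depends only on the coordinates of $\theta$ at blocks which are near in phase $i$.
Let $\Omega_i$ be the cube of these coordinates.
For any fixed choices of $(h,\nu)$, the state is a Lipschitz function on $\Omega_i$, where we use the uniform norm for $s\mapsto\Sigma_s$.
Indeed, there are finitely many moves, and each operation in them, including $X\mapsto X_-$, is Lipschitz on the bounded range in which it is used.
In particular, $G_J$ is a Lipschitz function on $\Omega_{J^+}$.

We proceed phase by phase, and after phase $J^+$ we choose a number $\zeta_J\in(0,\eps/N)$.
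Let
\[
Z_i=\{\theta\in\Omega_i:G_J(\theta)=\zeta_J\text{ whenever }J^+<i\}.
\]
By Fact~\ref{fact:dimension}(i) and (ii), we can choose the $\zeta_J$ one at a time so that $\dim Z_i$ is at most the number of coordinates minus the number of equations.
This difference counts the near blocks with $\abs J\geq2$ and $J^+\geq i$.
Such blocks have $i-\abs J\leq J^-<i+M\abs J$, so there are at most $M+1$ of each length.
Hence
\[
\dim Z_i\leq m.
\]

Consider a move in phase $i$, with all earlier choices made.
Let $Z$ be the compact subset of $Z_i$ on which this move begins with
\begin{equation}
\label{eq:crowded}
\sum_p\rho(T-p+1)\,\kappa_p\geq b+1.
\end{equation}
At each point of $Z$, at least $b$ indices $p\leq T$ have $\kappa_p>0$, and after part (a) they have $c_p\geq\ell_p$.
Intersect the space from Lemma~\ref{lem:directions} with the kernels of $g_1$ and $g_2$.
This shows that $X$ has at least $m+1$ negative eigenvalues.
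The range of $X_-$ lies in the range of $\operatorname{diag}(\kappa)$, on which $\operatorname{diag}(\kappa)$ is injective, so $Y$ has rank at least $m+1$.
By Fact~\ref{fact:dimension}(iii) and compactness, we can choose $h$ and $\nu>0$ with $\norm{Yh}\geq\nu$ throughout $Z$.
Then $\norm u=\tau$ on $Z$.

Once all choices are made, each $G_J-\zeta_J$ is continuous on the whole parameter cube.
It is negative when $\theta_J=0$ and positive when $\theta_J=1$.
By Fact~\ref{fact:miranda}, some $\theta$ satisfies all the equations $G_J(\theta)=\zeta_J$.
We fix this $\theta$ from now on.
Its projection to $\Omega_i$ lies in $Z_i$ for every $i$.

By \eqref{eq:energy}, every round contains a move with $\norm u<\tau$.
At that move \eqref{eq:crowded} fails, which proves (A).

For (B), let $\mu$ have density proportional to $e^{\Theta y}$.
The normalising integral is at least 1.
So the equations show that the intervals corresponding to the two halves of any block differ in measure by at most $\eps/N$.
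By induction down the blocks, $\mu(U_J)\leq\abs J/N+\eps/N$.
Applying this to blocks of length 1 and summing gives the first part of (B).

By \eqref{eq:energy}, the function $y$ is $4nW$-Lipschitz.
It is therefore within $1/2$ of its maximum on an interval of length $1/(8nW)$.
Jensen's inequality now gives
\[
\int y\,d\mu\geq\frac1\Theta\log\Bigl(\frac1n\int_0^ne^{\Theta y(s)}\,ds\Bigr)\geq\max_sy(s)-\frac12-\frac{\log(8n^2W)}\Theta,
\]
which completes the proof of (B).

\subsection*{Step 4. The quadratic variation}

Property (A) leads to the following estimate, proved in Section~\ref{sec:budget}.

\begin{lemma}
\label{lem:budget}
If \textup{(A)} holds, then $\Delta\leq(1+O(\eps))d+30b^2\sum_t\tr A_t$, where the $A_t$ take their final values.
\end{lemma}

Consider a move in phase $i$.
We have $\beta_s=0$ for $s\leq T_{i-1}$.
The rest of $(0,n]$ is covered by the intervals $U_J$ with $J\in\cJ_i$, together with at most $M+1$ intervals $U_J$ with $\abs J=1$.
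On the former we use Lemma~\ref{lem:osc}(i), and on the latter we use $\norm{V_su}^2\leq n\norm u^2$ and $N\geq(M+1)n^2$.
With (B), this gives
\[
\int\norm{r_s}^2\,d\mu(s)\leq(1+\eps)^2\bigl(Q_1(u)+Q_2(u)\bigr).
\]
The left-hand sides sum to $\int y\,d\mu$.

Next let $E=\frac1n\sum_t\exp(\tr B_t^2/H)$, which starts at 1.
A move increases $\tr B_t^2$ by at most $2\inner{B_tr_t}{r_t}+\norm{r_t}^4$, so it increases $E$ by at most $\frac12Q_3(u)+O_{n,d}(\norm u^4)$.
By \eqref{eq:energy}, the errors sum to at most $1/2$ when $\tau$ is small.
Hence the final value of $E$ satisfies $\sum_{\text{moves}}Q_3(u)\geq2E-3$.
On the other hand, $\tr B_t\leq3d$ gives
\[
\sum_t\tr A_t\leq\frac{12dE}H=\frac E{50b^2}.
\]
Inserting these bounds and Lemma~\ref{lem:budget} into \eqref{eq:spending}, we obtain
\[
(1+\eps)^{-2}\int y\,d\mu+2E-3\leq(1+O(\eps))d+E.
\]
Thus $E\leq2d$ and $\Delta\leq4d$.
By (B), also
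\begin{equation}
\label{eq:trace}
\max_sy(s)\leq(1+O(\eps))d.
\end{equation}
In particular $y(t)\leq2d$ throughout, so $B_t=\Sigma_t$.
From $E\leq2d$ and \eqref{eq:parameters}, we conclude that
\begin{equation}
\label{eq:operator}
\norm{\Sigma_t}\leq\sqrt{H\log(2dn)}=O(\eps K)\qquad\text{for all }t\in[n].
\end{equation}

\subsection*{Step 5. From quadratic variation to length}

Fix $t$.
At any moment $S_t=V_t(\bar x-\lambda)$, where $\bar x=\lambda+\sum\beta_tu$ and the sum runs over the moves so far.
The factor $\beta_t\in[0,1]$ never increases.
By partial summation, $\bar x$ is a convex combination of positions of $x$, and so $\norm{S_t}\leq2n$.

For a given move and sign, write $\alpha=\inner{D_t(S_t\pm z_t)}{r_t}$ and $\gamma=\inner{D_tr_t}{r_t}$, so that $\gamma\leq\norm{r_t}^2/K$.
The move replaces $D_t$ by $D_t-D_tr_tr_t^TD_t/(1+\gamma)$.
A direct calculation shows that it changes $\psi_t^\pm$ by
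\[
\frac{2\alpha+\gamma-\alpha^2}{2(1+\gamma)}-\frac{\norm{r_t}^2}{2K}\leq\alpha-\frac{\alpha^2}2+O_{n,d,z}(\norm u^3).
\]
Hence $\Psi=\sum_{t,\pm}e^{\psi_t^\pm}$ increases by at most $g_2(u)+O_{n,d,z}(\norm u^3)$.
Initially $\Psi=2n$.
By \eqref{eq:linear} and \eqref{eq:energy}, its final value is at most $4n$ when $\tau$ is small.
So $\psi_t^\pm\leq\log(4n)$ at the end, and
\begin{equation}
\label{eq:length}
\begin{aligned}
\norm{S_t\pm z_t}^2&\leq\Bigl(1+\frac{\norm{\Sigma_t}}K\Bigr)\bigl(\norm{z_t}^2+y(t)+2K\log(4n)\bigr)\\
&\leq(1+O(\eps))\bigl(\norm{z_t}^2+d\bigr),
\end{aligned}
\end{equation}
by \eqref{eq:trace}, \eqref{eq:operator} and \eqref{eq:parameters}.

\subsection*{Step 6. Rounding}

Let $\eta_p$ be a sign nearest to the final value of $x_p$.
Once $p$ is settled, \eqref{eq:spending} gives $\sigma_p\leq(\Delta+2)/\Lambda\leq1/n$ at all later times.
The moves are too short for $x_p$ to change sign under this constraint, so from then on $\abs{x_p-\eta_p}\leq1/n$.

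Fix $t\in[n]$, and consider the start of the first round with $T>t-1$.
Before this moment $\beta_t=1$, so the final point $\bar x$ from Step 5 is a convex combination of positions of $x$ from this moment onwards.
Either $t=1$, or the previous round had front greater than $t-2$.
By (A), all but at most $b+2$ of the indices $p\leq t$ are already settled.
Therefore
\[
\norm{V_t(\eta-\lambda)-S_t}=\norm{V_t(\eta-\bar x)}\leq2(b+2)+1=O(\eps\sqrt d).
\]
Combined with \eqref{eq:length}, this proves Proposition~\ref{prop:main}, subject to Lemma~\ref{lem:budget}.


\section{The total budget}
\label{sec:budget}

It remains to prove Lemma~\ref{lem:budget}.
The walk is now fixed, so we may compare its prices with vectors chosen in hindsight.
The argument has three steps.
\begin{enumerate}[label=\arabic*.]
\item Up to a negligible error, each index contributes to $\Delta$ at most its price at one particular move.
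\item We list the indices in the order of these moves. The vectors of Lemma~\ref{lem:responses} then bound the prices, and (A) shows that the list is nearly increasing.
\item We sum the three parts of the cost over these vectors.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
\textbf{Step 1: one price for each index.}
Increases of $c_p$ which occur while $\sigma_p<3\delta$ contribute at most $3\delta\Lambda n=1$ to $\Delta$ in total.
Let $P_0$ be the set of indices $p$ for which $c_p$ increases at some move with $\sigma_p\geq3\delta$.
Say that $p\in P_0$ is \emph{charged} at the last such move.
Write $Q^p=Q^p_1+Q^p_2+Q^p_3$, $\ell_p^*(R)$ and $\ell_p^*$ for the values of $Q$, $\ell_p(R)$ and $\ell_p$ at that move.

When $p$ is charged, its new budget is $\rho(T-p+1)\ell_p^*$, which is positive.
Hence $p<T+1$ at that move, and
\[
\Delta\leq1+\sum_{p\in P_0}\ell_p^*=1+\frac1{1-\eps}\,\EE\sum_{p\in P_0\cap R}\ell_p^*(R).
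\]
It therefore suffices to show that, for every $R\sseq[n]$,
\begin{equation}
\label{eq:goal}
\sum_{p\in P_0\cap R}\ell_p^*(R)\leq(1+O(\eps))d+25b^2\sum_t\tr A_t.
\end{equation}

\medskip
\textbf{Step 2: the comparison vectors.}
Let $P$ list the elements of $P_0\cap R$ in the order in which they are charged, breaking ties arbitrarily.
Take the vectors $u^p$ from Lemma~\ref{lem:responses}.

An index is unsettled when it is charged, since it then has $\sigma_p\geq3\delta$ and its budget was below $\Lambda$.
So, at the move where $p$ is charged, every later member $q$ of $P$ has $\kappa_q=1$.
Thus $u^p$ is a competitor in Definition~\ref{def:price} with no penalty term, and
\[
\ell_p^*(R)\leq Q^p(u^p).
\]

Let $F$ be the initial segment of $P$ charged by the end of a round with front $T$.
Every member of $F$ is less than $T+1$.
Every member of $P\setminus F$ is still unsettled, so by (A) at most $b$ of them are at most $T$.
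Since $b+3\leq2b$, it follows that
\begin{equation}
\label{eq:close}
F\text{ is close to every }s\in[0,n]\text{ with }\abs{s-T}\leq1.
\end{equation}

\medskip
\textbf{Step 3: summing the costs.}
First, $\sum_{p\in P}Q_1^p(u^p)\leq2$, because $\norm{u^p}^2\leq2$.

Next, fix $t\in[n]$.
The members of $P$ charged while $\beta_t>0$ are those charged by the end of the last round with $T<t$, if there is one.
That round has $T\geq t-1$, so \eqref{eq:close} applies with $s=t$.
The matrix $A_t$ is nondecreasing in the positive semidefinite order, so we may replace it by its final value.
Lemma~\ref{lem:responses}(i) and $\norm{A_t}\leq\tr A_t$ now give
\[
\sum_{p\in P}Q_3^p(u^p)\leq(\sqrt2+3b)^2\sum_t\tr A_t\leq25b^2\sum_t\tr A_t.
\]

Finally, consider $Q_2$ in phase $i$.
Apply Lemma~\ref{lem:osc}(i) with $s=T_{J^-}$ and $s'=T_k$, and average over the integers $k\in J$.
This gives
\[
Q_2(u)\leq\frac{1+\eps}N\sum_{k=i}^N\norm{V_{T_k}u}^2+\frac3\eps\sum_{J\in\cJ_i}\frac{\abs J}N\osc_{U_J}(u).
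\]
For $J\in\cJ_i$, there are at least $M\abs J$ integers $k$ with $i\leq k\leq J^-$, and each of them has $U_J\sseq(T_k,n]$.
By Lemma~\ref{lem:osc}(ii), therefore,
\[
Q_2(u)\leq\frac1N\sum_{k=i}^N\biggl((1+\eps)\norm{V_{T_k}u}^2+\frac{12L}{\eps M}\sum_{I\sseq(\floor{T_k},n]}\norm{V_Iu}^2\biggr).
\]
Apply this to each $u^p$, in the phase where $p$ is charged, and exchange the order of summation.
For a given $k$, the indices $p$ which appear are those charged by the end of phase $k$.
By \eqref{eq:close}, they form an initial segment close to both $T_k$ and $\floor{T_k}$.
Lemma~\ref{lem:responses}, with $A=\Id$ in part (i), yields
\[
\sum_{p\in P}Q_2^p(u^p)\leq(1+\eps)\Bigl(\sqrt{(1+\eps)d}+3b\Bigr)^2+\frac{48L^3d}{\eps^2M}.
\]
By \eqref{eq:parameters}, this is at most $(1+O(\eps))d$.
Adding the three bounds proves \eqref{eq:goal}, and with it the lemma.
\end{proof}


\section{Concluding remarks and open problems}
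\label{sec:conclusion}

Theorem~\ref{thm:main} shows that the radius in Beck's theorem asymptotically suffices for all partial sums at once, provided that $\log n=o(d^{1/14})$.
We do not know whether any restriction on the length is necessary.

\begin{question}
Can every finite sequence in the unit ball of $\RR^d$ be signed so that all partial sums have norm at most $(1+o(1))\sqrt d$, uniformly in its length?
\end{question}

A natural intermediate goal is the bound $\sqrt d+O(\sqrt{\log n})$.
It would follow from a random signing under which every partial sum is subgaussian with constant 1.
For a single sum, the Gram--Schmidt walk has this property \cite{HSSZ}.

For rearrangements, a gap remains between the constants $1/2$ and $1/\sqrt3$.
The loss in our proof comes from the term $\norm{z_t}^2$, which Chobanyan's rearrangement inherits from the previous ordering.

\begin{question}
Can $\sqrt{d/3}$ be replaced by $\sqrt d/2$ in Theorem~\ref{thm:steinitz}?
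\end{question}

Our argument produces a single signing, by way of a fixed point theorem.
It would be interesting to find such a signing in polynomial time.
In the spirit of the reverse Littlewood--Offord problem, one may also ask how small the probability can be that uniformly random signs satisfy the conclusion of Theorem~\ref{thm:main} with $\lambda=0$.


\end{document}
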